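\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\rn}{\mathbb{R}^{N}}
\newcommand{\sn}{\mathbb{S}^{N-1}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Uniqueness in large horoconvex domains]{Uniqueness and nondegeneracy of positive solutions in large horoconvex domains of the Hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Dirichlet problem for $-\De u-\la u=u^p$ has exactly one positive solution, and that this solution is nondegenerate, in every horoconvex domain of the hyperbolic space $\hn$ whose diameter exceeds a constant depending only on $N,p,\la$. All dimensions and the critical exponent are allowed, and the domain need not be symmetric or smooth. Horoconvexity is sharp: both conclusions fail in some arbitrarily large convex domains whose principal curvatures are arbitrarily close to one.
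\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the problem
\begin{equation}\label{main}
-\De u-\la u=u^p,\quad u>0\ \text{ in }\Om,\qquad u\in H^1_0(\Om),
\end{equation}
where $\Om$ is a bounded domain of the hyperbolic space $\hn$ and $\De$ is the Laplace--Beltrami operator. We ask which geometric conditions on $\Om$ force the solution to be unique and nondegenerate.

In the Euclidean space, a conjecture going back to Dancer \cite{D} asserts that convexity is such a condition. In the plane, for $\la=0$, it was proved for doubly symmetric domains in \cite{D,DGP}, for least energy solutions in \cite{L}, and very recently in general in \cite{BCDT,CLPZZ}. These proofs use planar topology. For $N\ge3$ the conjecture is open; partial results concern domains close to a ball \cite{Z} and exponents close to $1$ or to the critical one (see \cite{L,G}).

In $\hn$, Mancini and Sandeep \cite{MS} proved uniqueness in geodesic balls, and Ganguly and Sandeep \cite{GS} proved nondegeneracy there. Both arguments reduce the problem to an ODE, and we know of no corresponding result for a general class of domains. We work under the hypotheses of \cite{GS}, namely one of
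\begin{equation}\label{conditions}
\left.
\begin{array}{lll}
N\ge3, & 1<p<\frac{N+2}{N-2}, & \la<\frac{(N-1)^2}{4},\\[1mm]
N\ge4, & p=\frac{N+2}{N-2}, & \frac{N(N-2)}{4}<\la<\frac{(N-1)^2}{4},\\[1mm]
N=2, & 1<p<\infty, & \la<\frac{2(p+1)}{(p+3)^2}.
\end{array}\right\}
\end{equation}
Our starting point is the description of the entire solutions in these two papers.

\begin{thmA}[\cite{MS}, \cite{GS}]
Assume \eqref{conditions}. There is a radial function $U$, with $U'(r)<0$ for $r>0$, such that the positive solutions of $-\De u-\la u=u^p$ in $H^1(\hn)$ are exactly the functions $U_a=U(\dist(\cdot,a))$, $a\in\hn$. They minimize the quotient $\int(|\nabla u|^2-\la u^2)/\|u\|_{p+1}^2$. The kernel of $-\De-\la-pU_a^{p-1}$ in $H^1(\hn)$ consists of the derivatives $\partial_\eta U_a$, $\eta\in T_a\hn$, of $U_a$ with respect to its centre.
\end{thmA}

A bounded domain is \emph{horoconvex} if it is the interior of an intersection of closed horoballs. For a smooth domain this means that all principal curvatures of the boundary are at least $1$. Since horospheres are the limits of large spheres, this is a natural counterpart of Euclidean convexity. Our main result is the following.

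\begin{thm}\label{T1}
Assume \eqref{conditions}. There is $D_0=D_0(N,p,\la)$ such that, for every horoconvex domain $\Om\subset\hn$ of diameter at least $D_0$, problem \eqref{main} has exactly one solution $u$. This solution is nondegenerate, that is, $-\De-\la-pu^{p-1}$ has trivial kernel in $H^1_0(\Om)$. It has Morse index one and exactly one critical point.
\end{thm}

The curvature bound $1$ cannot be lowered, even for very symmetric domains.

\begin{thm}\label{T2}
Assume \eqref{conditions} and let $\delta\in(0,1)$. There are smooth convex domains of arbitrarily large inradius, invariant under $O(N-1)\times O(1)$ and with all principal curvatures in $(1-\delta,1+\delta)$, in which \eqref{main} has at least two least energy solutions. If $N\ge3$ it has a continuum of them, and all of them are degenerate.
\end{thm}

Solutions in large domains converge to some $U_a$. By Theorem A the limit is degenerate in $N$ directions, so everything depends on the exponentially small interaction with the boundary. We show that this interaction is governed by an explicit function $\Psi$ of $a$, which depends on the asymptotic shape of the domain. The main point is that horoconvexity makes $\Psi$ strictly geodesically convex (Theorem \ref{convex}). This plays the role of the convexity of the Robin function in Euclidean convex domains \cite{CF,CT}. The projection of an entire solution onto $H^1_0$ is familiar from the study of spike layers \cite{NW}, and the use of Pohozaev type identities for local uniqueness from \cite{DLY}. We write these identities with the Green operator, so that no regularity of the boundary is needed.

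\begin{rem}
The constant $D_0$ comes from a compactness argument and is not explicit. We do not prove uniqueness in horoconvex domains of arbitrary size. Small horoconvex domains approximate, after rescaling, every Euclidean convex domain, and there one meets the open Euclidean conjecture.
\end{rem}

\section{Notations and Preliminaries}

We identify $\hn$ with $\rn$ through the hyperboloid $\{(x_0,x):x_0=\sqrt{1+|x|^2}\}$. Thus $\cosh\dist(x,y)=x_0y_0-x\cdot y$, and $|x|=\sinh r$, $x_0=\cosh r$, where $r=r(x)=\dist(x,0)$. Unmarked integrals are taken over $\hn$ with the hyperbolic volume, and functions in $H^1_0(\Om)$ are extended by zero. The fields $V_i=x_0\,\partial/\partial x_i$ are Killing fields and span every tangent space. We put
\[
\rho=\frac{N-1}{2},\quad \nu=\sqrt{\rho^2-\la},\quad \ga=\rho+\nu,\quad q=2\nu,\quad
E(x,\theta)=x_0-x\cdot\theta\quad(\theta\in\sn).
\]
The functions $\log E(\cdot,\theta)$ are the Busemann functions, and their sublevel sets are the horoballs.

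\medskip\noindent
{\bf Barriers.} Let $G=(-\De-\la)^{-1}$ on $L^2(\hn)$. This operator is symmetric, preserves positivity and commutes with isometries. From $\De x_0=Nx_0$ and $|\nabla x_0|^2=x_0^2-1$ we get
\begin{equation}\label{power}
(-\De-\la)x_0^{-s}=\big(\nu^2-(s-\rho)^2\big)x_0^{-s}+s(s+1)x_0^{-s-2}.
\end{equation}
We often use the fact that the maximum principle holds in a bounded open set when there is a supersolution which is positive on its closure.

\begin{lem}\label{barrier}
Let $\sigma,C_0>0$. There are $L,C>0$ with the following properties.

(i) If $|f|\le x_0^{-\ga-\sigma}$, then $|Gf|\le Cx_0^{-\ga}$.

(ii) Let $D$ be bounded and open, and let $\xi\in C(\overline D)$ solve $-\De\xi-\la\xi=W\xi$ in $D$, where $|W|\le C_0x_0^{-2\sigma}$. If $|\xi|\le x_0^{-\ga}$ on $\partial D$ and on $D\cap\{r\le L\}$, then $|\xi|\le Cx_0^{-\ga}$ in $D$.
\end{lem}

\begin{proof}
For $M$ large, $b=Mx_0^{-\ga}-x_0^{-\ga-\sigma}\in H^1(\hn)$ is comparable to $x_0^{-\ga}$, and \eqref{power} gives $(-\De-\la)b\ge\sigma(q+\sigma)x_0^{-\ga-\sigma}$. This proves (i). It also shows that $b$ is a supersolution of $-\De-\la-W$ in $\{r>L\}$ for $L$ large, which proves (ii).
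\end{proof}

\noindent
{\bf Poisson transform.} For $c\in C(\sn)$ the function
\[
\cP c(x)=\int_{\sn}E(x,\theta)^{-\ga}c(\theta)\,d\theta
\]
solves $(\De+\la)\cP c=0$. We have $E=(x_0+|x|)^{-1}+|x|(1-\cos\alpha)$, where $\alpha$ is the angle between $x$ and $\theta$. Since $2\ga>N-1$, the kernel $|x|^{\rho-\nu}E^{-\ga}$ is an approximate identity up to a constant $c_*>0$:
\begin{equation}\label{poisson}
t^{\rho-\nu}\,\cP c(t\theta)\to c_*c(\theta)\quad\text{uniformly in $\theta$ as }t\to\infty .
\end{equation}
In particular $\cP1$ is comparable to $x_0^{\nu-\rho}$.

By \cite[Lemma 3.4]{MS}, $r^{-1}\log U\to-\ga$, so $U^p\le Cx_0^{-\ga-\sigma}$ for some $\sigma>0$. Write $U=F(\cosh r)$. Variation of constants in the radial equation $U=G(U^p)$ gives $F(z)\sim Az^{-\ga}$ and $F'(z)\sim-\ga Az^{-\ga-1}$ as $z\to\infty$, with $A>0$. Hence, uniformly in $\theta$ as $t\to\infty$,
\begin{equation}\label{Uasym}
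t^\ga U_a(t\theta)\to A\,E(a,\theta)^{-\ga},\qquad
t^\ga\,\partial_\eta U_a(t\theta)\to A\,\partial_\eta\big(E(a,\theta)^{-\ga}\big).
\end{equation}

Suppose that $(\De+\la)k=0$ in $\hn$ and $|k|\le Cx_0^{\nu-\rho}$. The mean of $k$ over the sphere of radius $r$ about $a$ is $k(a)\cP1(r)/\cP1(0)$. Since $p>1$, the function $x_0^{-p\ga+\nu-\rho}$ is integrable. Therefore, with a constant $B>0$,
\begin{equation}\label{mean}
\int U_a^p\,k=B\,k(a),\qquad \int\partial_\eta(U_a^p)\,k=B\,\partial_\eta k(a).
\end{equation}

\medskip\noindent
{\bf Large domains.} We call a sequence of geodesically convex domains $\Om_j$ \emph{admissible with shape $\phi$} if
\[
\Om_j=\{x:\phi_j(x)<R_j\},\qquad R_j\to\infty,
\]
where, for some fixed $K\ge1$, the functions $\phi_j$ are positively homogeneous of degree one and $K$-Lipschitz for the Euclidean distance of $\rn$, $\phi_j\ge1/K$ on $\sn$, and $\phi_j\to\phi$ uniformly on $\sn$. We call $\phi$ a \emph{horoconvex shape} if there is a compact set $Z\subset\rn$ such that
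\begin{equation}\label{shape}
\phi(\theta)=\max_{z\in Z}\,(|z|-z\cdot\theta)>0\qquad\text{for all }\theta\in\sn .
\end{equation}

\begin{lem}\label{horo}
Let $\Om_j$ be horoconvex domains whose diameters tend to infinity. After isometries, a subsequence is admissible with a horoconvex shape.
\end{lem}

\begin{proof}
Let $\Om$ be horoconvex, with a largest inscribed ball of radius $s$ centred at $0$. Put $c(\theta)=\max_{\overline\Om}E(\cdot,\theta)$. Then $\overline\Om=\bigcap_\theta\{E(\cdot,\theta)\le c(\theta)\}$ and
\[
\dist(x,\partial\Om)=\min_\theta\log\frac{c(\theta)}{E(x,\theta)}\qquad(x\in\Om).
\]
So $\min c=e^s$. The origin lies in the convex hull of $\{\theta:c(\theta)=e^s\}$, since otherwise a small displacement would increase the distance to the boundary. Averaging the corresponding inequalities $E(x,\theta)\le e^s$ gives $x_0\le e^s$ in $\Om$. In particular $\Om$ lies in the ball of radius $s+\log2$, a bound known from \cite{BM}. Thus $s\to\infty$ along our sequence.

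Each $E(\cdot,\theta)$ is a convex function on $\rn$. Hence $\Om$ is a convex subset of $\rn$, and it lies between the Euclidean balls of radii $R=\sinh s$ and $e^s$. Write its gauge as $\phi_\Om/R$. Then $\phi_\Om$ is $1$-Lipschitz, and $\phi_\Om\ge1/3$ on $\sn$ if $s$ is large. The gauge $t$ of the horoball $\{E(\cdot,\theta)\le c\}$ solves $\sqrt{t^2+|x|^2}-x\cdot\theta=ct$, so that $(c-1)t\le|x|-x\cdot\theta\le ct$. Consequently
\[
\phi_\Om(x)=(1+O(e^{-s}))\max_{z\in Z_\Om}(|z||x|-z\cdot x),\qquad Z_\Om=\{R\theta/c(\theta):\theta\in\sn\}.
\]
The sets $Z_{\Om_j}$ are compact subsets of the unit ball. It suffices to take a subsequence along which they converge in the Hausdorff distance.
\end{proof}

For an admissible sequence, let $G_j$ be the Dirichlet Green operator of $-\De-\la$ in $\Om_j$, and let $H_j=G-G_j$. For bounded $f\in L^2(\hn)$, the function $H_jf$ is continuous, equals $Gf$ outside $\Om_j$, and solves $(\De+\la)H_jf=0$ in $\Om_j$.

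\begin{lem}\label{regular}
Let $\Om_j$ be admissible with shape $\phi$. Suppose that $|f_j|\le Cx_0^{-p\ga}$, that $f_j\to f$ locally uniformly, and that $t^\ga Gf(t\theta)\to c(\theta)$ uniformly as $t\to\infty$. Then
\[
R_j^q\,|H_jf_j|\le Cx_0^{\nu-\rho}\ \text{ in }\hn,\qquad
R_j^q\,H_jf_j\to c_*^{-1}\cP(c\,\phi^q)\ \text{ in }C^1_{\rm loc}(\hn).
\]
\end{lem}

\begin{proof}
With $\sigma=(p-1)\ga/2$ we have $\sup x_0^{\ga+\sigma}|f_j-f|\to0$, so $\sup x_0^\ga|Gf_j-Gf|\to0$ by Lemma \ref{barrier}(i). At a point $x=t\theta$ of $\partial\Om_j$ we have $R_j=t\phi_j(\theta)$. By \eqref{poisson}, uniformly on $\partial\Om_j$,
\[
R_j^qH_jf_j=t^{\nu-\rho}\big(c(\theta)\phi(\theta)^q+o(1)\big)=c_*^{-1}\cP(c\,\phi^q)+o(1)\,\cP1 .
\]
By the maximum principle the last estimate holds throughout $\Om_j$, and interior estimates give convergence in $C^1_{\rm loc}$. Outside $\Om_j$ we have $R_j\le Kx_0$, so $R_j^q|Gf_j|\le Cx_0^{q-\ga}=Cx_0^{\nu-\rho}$.
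\end{proof}

\section{Convexity of the reduced energy}

For a positive continuous function $\phi$ on $\sn$ define
\[
\Gamma(a,b)=\int_{\sn}E(a,\theta)^{-\ga}E(b,\theta)^{-\ga}\phi(\theta)^q\,d\theta,\qquad \Psi(a)=\Gamma(a,a).
\]

\begin{thm}\label{convex}
Let $N\ge2$ and $q>0$. If $\phi$ is a horoconvex shape, then the Riemannian Hessian of $\Psi$ is positive definite everywhere. In particular $\Psi$ has at most one critical point, and such a point is nondegenerate.
\end{thm}

\begin{proof}
Let $[\cdot,\cdot]$ be the Minkowski form of signature $(+,-,\dots,-)$, and put $\omega=(1,\theta)$. Then $E(a,\theta)=[(a_0,a),\omega]$, and by \eqref{shape}, $\phi$ is the maximum of $[\hat z,\omega]$ over a compact set of null vectors $\hat z=(|z|,z)$. The integrand of $\Psi$ is homogeneous of degree $q-2\ga=1-N$ in $\omega$. Its integral over the sphere is therefore unchanged when the same Lorentz transformation is applied to $a$ and to all the $\hat z$. So it is enough to show that $\Psi$ has positive second derivative along the geodesic $a(s)=\sinh s\;e_N$.

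Write $\theta=(y/\cosh\tau,\tanh\tau)$, with $y\in\mathbb S^{N-2}$ and $\tau\in\mathbb R$. Then $d\theta=(\cosh\tau)^{1-N}d\tau\,dy$ and $E(a(s),\theta)=\cosh(\tau-s)/\cosh\tau$. Hence
\begin{equation}\label{conv}
\Psi(a(s))=\int_{\mathbb R}\frac{M(\tau)\,d\tau}{\cosh^{2\ga}(\tau-s)},\qquad
M(\tau)=\int_{\mathbb S^{N-2}}D(\tau,y)^q\,dy,
\end{equation}
where $D=\phi\cosh\tau=\max_{z\in Z}D_z$ and, for $z=(z',z_N)$,
\[
D_z=|z|\cosh\tau-z_N\sinh\tau-z'\cdot y .
\]
If $z'=0$, then $D_z=|z|e^{\pm\tau}$. Otherwise $D_z=|z'|\big(\cosh(\tau-\tau_z)-y\cdot y_z\big)$ for some $\tau_z\in\mathbb R$ and $y_z\in\mathbb S^{N-2}$.

Suppose that $M$ is convex. It is comparable to $\cosh^q\tau$, so $M'=O(\cosh^q\tau)$ and the nonnegative measure $M''$ is not zero. As $2\ga>q$, we may integrate by parts twice in \eqref{conv}, and we obtain
\[
\frac{d^2}{ds^2}\Psi(a(s))=\int_{\mathbb R}\frac{M''(d\tau)}{\cosh^{2\ga}(\tau-s)}>0 .
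\]
We prove that $M$ is convex in the first two cases below. The third needs another argument.

\medskip\noindent
{\bf Case 1: $N\ge3$.} Let $\mathcal A=\partial_\tau^2+\frac1{N-2}\De_{\mathbb S^{N-2}}$, which is the Laplacian of a product metric on the cylinder. If $z=(0,z_N)\neq0$, then $\mathcal A\log D_z=0$. If $z'\ne0$, put $\alpha=\cosh(\tau-\tau_z)$ and $\beta=y\cdot y_z$. Where $D_z>0$,
\[
\partial_\tau^2\log D_z=\frac{1-\alpha\beta}{(\alpha-\beta)^2},\qquad
\De_{\mathbb S^{N-2}}\log D_z=\frac{(N-2)\beta}{\alpha-\beta}-\frac{1-\beta^2}{(\alpha-\beta)^2},
\]
and therefore
\[
\mathcal A\log D_z=\frac{N-3}{N-2}\,\frac{1-\beta^2}{(\alpha-\beta)^2}\ge0 .
\]
So $\mathcal A(D_z^q)\ge0$ wherever $D_z>0$. The positive continuous function $D^q$ is touched from below at each point by one of these smooth subsolutions. Hence $D^q$ is $\mathcal A$-subharmonic. Integrating in $y$ gives $M''\ge0$ in the sense of distributions.

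\medskip\noindent
{\bf Case 2: $N=2$ and $q\ge1/2$.} Here $y=\pm1$, and $\sqrt{D_z}$ is a nonnegative multiple of $e^{\pm\tau/2}$, $\cosh\frac{\tau-\tau_z}2$ or $|\sinh\frac{\tau-\tau_z}2|$. Thus $\sqrt D$ is convex in $\tau$, and so are $D^q$ and $M$.

\medskip\noindent
{\bf Case 3: $N=2$ and $q<1/2$.} Write $\theta=(\cos2t,\sin2t)$ and $w=(\cos t,\sin t)$. The functions $|z|-z\cdot\theta$, $z\in\mathbb R^2$, are exactly the squares of the linear forms in $w$. So $\sqrt{\phi(\theta)}=\|w\|$ for a norm on $\mathbb R^2$.

We now use the classical embedding of planar norms into $L^{2q}$. Every symmetric planar convex body is a zonoid, so $\|w\|=\int|l\cdot w|\,dm(l)$ for a finite positive measure $m$ on the circle. Hence $e^{-\|w\|}$ is the characteristic function of a random vector $Y$, and $Y\cdot w$ has the law of $\|w\|$ times a standard Cauchy variable. Since $2q<1$, this gives $\mathbb E|Y\cdot w|^{2q}=c_q\|w\|^{2q}$ with $0<c_q<\infty$. In other words,
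\[
\phi(\theta)^q=\int_{\mathbb S^1}(1-z\cdot\theta)^q\,d\mu(z)
\]
for a nonzero finite positive measure $\mu$. Moving $a$ to the origin by a Lorentz transformation, we see that the contribution of $(1-z\cdot\theta)^q$ to $\Psi(a)$ is $c'_qE(a,z)^q$, with $c_q'>0$. The function $e(s)=E(a(s),z)$ satisfies $e''=e$ and $|e'|\le e$. Hence
\[
(e^q)''=q\,e^{q-2}\big(e^2-(1-q)e'^2\big)\ge q^2e^q>0,
\]
and integration in $\mu$ finishes the proof.
\end{proof}

\section{Proof of Theorems}

Solutions of \eqref{main} in a convex domain are bounded and smooth in the interior. By the exterior ball condition, their extensions by zero are Lipschitz. We need the following compactness theorem, which is proved in Section 5.

\begin{thm}\label{compact}
Assume \eqref{conditions}. Let $\Om_j$ be admissible and let $u_j$ solve \eqref{main} in $\Om_j$. Along a subsequence the following hold, with constants independent of $j$.

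(i) $u_j\to U_a$ in $C^2_{\rm loc}(\hn)$ for some $a\in\hn$, and the critical points of $u_j$ in $\Om_j$ stay in a bounded set.

(ii) $u_j+|V_iu_j|\le Cx_0^{-\ga}$ in $\Om_j$, for $i=1,\dots,N$.

(iii) $R_j^q\,|V_iH_j(u_j^p)|\le Cx_0^{\nu-\rho}$ in $\Om_j$, for $i=1,\dots,N$.
\end{thm}

\noindent
{\bf Proof of Theorem \ref{T1}.} A least energy solution exists in every bounded domain, by Rellich's theorem in the subcritical case and by the argument of Brezis and Nirenberg \cite{BN}, applied in the disc model, in the critical case. It has Morse index one.

Suppose that the theorem is false. By Lemma \ref{horo} there is an admissible sequence $\Om_j$, with a horoconvex shape $\phi$, and there are solutions $u_j$ such that one of the following holds for all $j$:
\begin{itemize}
\item[(a)] there is a second solution $v_j\ne u_j$;
\item[(b)] $u_j$ is degenerate;
\item[(c)] $u_j$ has two critical points.
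\end{itemize}
We pass to a subsequence as in Theorem \ref{compact}. The only critical point of $U_a$ is $a$. It is nondegenerate, because $U''(0)=0$ would make $U$ constant by uniqueness for the ODE. So Theorem \ref{compact}(i) excludes (c).

Below, $X$ is any of the fields $V_i$, $h_j=H_j(u_j^p)=G(u_j^p)-u_j$, and $\kappa=A/c_*$. The field $X$ is divergence free and commutes with $G$. Hence, for Lipschitz $f$ with compact support,
\begin{equation}\label{skew}
X(Gf)=G(Xf),\qquad \int f\,G(Xf)=\int Xf\;Gf=0 .
\end{equation}

\medskip\noindent
{\bf Step 1.} \emph{The point $a$ is a critical point of $\Psi$.}

By \eqref{skew} and $\int u_j^pXu_j=0$ we have $\int u_j^p\,Xh_j=0$. By Lemma \ref{regular} and \eqref{Uasym},
\begin{equation}\label{hlimit}
R_j^q\,h_j\to\kappa\,\Gamma(a,\cdot)\quad\text{in }C^1_{\rm loc}.
\end{equation}
Write $X_b\Gamma$ for the derivative of $\Gamma$ along $X$ in the second variable. By Theorem \ref{compact}(iii), $|X_b\Gamma(a,\cdot)|\le Cx_0^{\nu-\rho}$, and this function is annihilated by $\De+\la$. Dominated convergence and \eqref{mean} give
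\[
0=\int U_a^p\;X_b\Gamma(a,\cdot)=B\,X_b\Gamma(a,a)=\tfrac B2\,X\Psi(a),
\]
where we used the symmetry of $\Gamma$.

In case (a) the same argument applies to $v_j$. By Theorem \ref{convex}, $u_j$ and $v_j$ then have the same limit $U_a$.

\medskip\noindent
{\bf Step 2.} \emph{Construction of a vector $\eta\ne0$.}

In case (a) put
\[
\xi_j=\frac{u_j-v_j}{\|u_j-v_j\|_\infty},\qquad \zeta_j=\frac{u_j^p-v_j^p}{\|u_j-v_j\|_\infty}.
\]
In case (b) put $v_j=u_j$, let $\xi_j$ be an element of the kernel with $\|\xi_j\|_\infty=1$, and put $\zeta_j=pu_j^{p-1}\xi_j$. In both cases
\[
-\De\xi_j-\la\xi_j=\zeta_j=W_j\xi_j\ \text{ in }\Om_j,\qquad 0\le W_j\le Cx_0^{-(p-1)\ga},
\]
and $W_j\to pU_a^{p-1}$ locally uniformly. Lemma \ref{barrier}(ii) gives $|\xi_j|\le Cx_0^{-\ga}$. Therefore $\xi_j$ is bounded in $H^1(\hn)$, and $|\xi_j|$ takes the value $1$ in a fixed ball. A subsequence converges locally uniformly to a nonzero element of the kernel of $-\De-\la-pU_a^{p-1}$. By Theorem A this limit is $\partial_\eta U_a$ with $\eta\ne0$.

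Thus $\zeta_j\to\partial_\eta(U_a^p)$ locally uniformly, and $|\zeta_j|\le Cx_0^{-p\ga}$. Put $k_j=H_j\zeta_j=G\zeta_j-\xi_j$. By Lemma \ref{regular} and \eqref{Uasym},
\begin{equation}\label{klimit}
R_j^q|k_j|\le Cx_0^{\nu-\rho},\qquad R_j^q\,k_j\to\kappa\,\partial^a_\eta\Gamma(a,\cdot)\quad\text{locally uniformly}.
\end{equation}
Here and below a superscript indicates the variable of $\Gamma(a,b)$ which is differentiated.

\medskip\noindent
{\bf Step 3.} \emph{For every $j$,}
\begin{equation}\label{identity}
\int\zeta_j\,Xh_j-\int X(v_j^p)\,k_j=0 .
\end{equation}

We drop the index $j$. By \eqref{skew} and the symmetry of $G$, the left side equals
\[
\int X(u^p-v^p)\,G\zeta+\int\big(\xi\,X(v^p)-\zeta\,Xu\big).
\]
In case (b) both integrands vanish. In case (a) the first integral vanishes by \eqref{skew}. The second integrand, multiplied by $\|u-v\|_\infty$, is
\[
X\Big(uv^p-\frac{u^{p+1}+p\,v^{p+1}}{p+1}\Big),
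\]
which has integral zero.

\medskip\noindent
{\bf Step 4.} \emph{Conclusion.}

Multiply \eqref{identity} by $R_j^q$. By Theorem \ref{compact} and \eqref{klimit}, both integrands are bounded by the integrable function $Cx_0^{-p\ga+\nu-\rho}$. Using \eqref{hlimit} and \eqref{klimit}, we get
\[
\int\partial_\eta(U_a^p)\;X_b\Gamma(a,\cdot)-\int X(U_a^p)\;\partial_\eta^a\Gamma(a,\cdot)=0 .
\]
Since $X$ is a Killing field, $X(U_a^p)=-\partial_{X(a)}(U_a^p)$. So \eqref{mean} gives
\[
0=(\partial_\eta^b+\partial_\eta^a)X_b\Gamma(a,b)\big|_{b=a}=\tfrac12\,\partial_\eta(X\Psi)(a)=\tfrac12\,\nabla^2\Psi(a)\big(\eta,X(a)\big),
\]
where the last equality holds because $a$ is critical. The vectors $V_i(a)$ span $T_a\hn$, so $\eta$ lies in the kernel of $\nabla^2\Psi(a)$. This contradicts Theorem \ref{convex}. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{T2}.} We first choose a shape for which $\Psi$ has no minimum on the $x_N$-axis. Let $\chi\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\alpha(\theta)$ be the angle from $\theta$ to the nearer of $\pm e_N$. For small $\ep>0$ define $\phi$ by
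\[
\phi^q=\ep+\ep^{1-N}\chi(\alpha/\ep).
\]
Let $a=\sinh s\,e_N$ with $s\ge0$. If the angle between $\theta$ and $e_N$ is at most $\min(\ep,e^{-s})$, then $E(a,\theta)\le2e^{-s}$. Since $2\ga>N-1$,
\[
\Psi(a)\ge c\,\ep^{1-N}\min(\ep,e^{-s})^{N-1}e^{2\ga s}\ge c,
\]
with $c>0$ independent of $\ep$ and $s$. By symmetry this holds on the whole axis. On the other hand, $\Psi(\sinh T\,e_1)\to C(\cosh T)^{-2\ga}$ as $\ep\to0$, with $C$ independent of $T$. We fix $T$ large and then $\ep$ small, so that $\Psi(\sinh T\,e_1)<c$.

Extend $\phi$ by homogeneity and let $\Om(R)=\{\phi<R\}$. This domain has the required symmetry. Its boundary is the radial graph $\sinh r=R/\phi(\theta)$, and the first two derivatives of $r$ in $\theta$ are bounded uniformly in $R$. The metric is $dr^2+\sinh^2r\,d\theta^2$, so the principal curvatures are $1+O(R^{-2})$. Thus $\Om(R)$ is convex for large $R$, and $\Om_j=\Om(R_j)$ is admissible whenever $R_j\to\infty$.

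Let $u_j$ be least energy solutions in $\Om_j$. Along a subsequence, $u_j\to U_a$ as in Theorem \ref{compact}. Let $S_j$ and $S$ be the minima of the quotient in Theorem A over $H^1_0(\Om_j)$ and $H^1(\hn)$, and let $\|\cdot\|$ be the norm of $L^{(p+1)/p}$. By duality,
\[
\int f\,G_jf\le S_j^{-1}\|f\|^2,\qquad \int f\,Gf\le S^{-1}\|f\|^2,
\]
with equality for $f=u_j^p$ and for $f=U_b^p$ respectively. Hence, for every $b\in\hn$,
\[
\frac{\int u_j^p\,H_j(u_j^p)}{\|u_j^p\|^2}\le\frac1S-\frac1{S_j}\le\frac{\int U_b^p\,H_j(U_b^p)}{\|U_b^p\|^2}.
\]
Multiply by $R_j^q$ and use Lemma \ref{regular}, \eqref{Uasym} and \eqref{mean}. We get $\Psi(a)\le\Psi(b)$, so $a$ is not on the axis.

It follows that for large $R$ no least energy solution in $\Om(R)$ is invariant under $O(N-1)$, so there are at least two. If $N\ge3$, none is invariant under $SO(N-1)$. The orbit of each is then a continuum, and its derivative along some rotation is a nonzero element of the kernel of the linearized operator. \qed

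\section{Compactness of solutions}

In this section we prove Theorem \ref{compact}. Fix $t_0$ with $\sinh t_0>K^2$.

\begin{lem}\label{planes}
If $r(y)\ge r(x)+2t_0$, then $u_j(y)\le u_j(x)$. Moreover $\partial_ru_j<0$ in $\Om_j\cap\{r\ge t_0\}$.
\end{lem}

\begin{proof}
For $e\in\sn$ and $t\ge t_0$ put $s(x)=x\cdot e\,\cosh t-x_0\sinh t$. The set $\{s=0\}$ is a totally geodesic hyperplane at distance $t$ from the origin. The reflection in it is
\[
x'=x-2s\cosh t\;e,\qquad x_0'=x_0-2s\sinh t .
\]
Let $s(x)>0$. Then $\delta:=|x|-|x'|\ge x_0-x_0'=\tanh t\,|x-x'|$. The point $\bar x=|x'|x/|x|$ satisfies
\[
|\bar x-x'|^2=\frac{|x'|}{|x|}\big(|x-x'|^2-\delta^2\big)\le\frac{\delta^2}{\sinh^2t}.
\]
Hence $\phi_j(x)-\phi_j(x')\ge\delta/K-K\delta/\sinh t>0$. So for every $t\ge t_0$ the reflection maps $\overline\Om_j\cap\{s>0\}$ into $\Om_j$.

We can therefore move the hyperplane from $t=\infty$ down to $t=t_0$. We use the method in the form of \cite{BeN}, which needs no boundary regularity (see \cite{ADG} for $\hn$). It gives $u_j(x)<u_j(x')$ in $\Om_j\cap\{s>0\}$. Hopf's lemma at the point $\sinh t\;e$ gives the second assertion.

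For the first, every $z$ on the bisecting hyperplane of $x$ and $y$ satisfies $r(y)\le r(z)+\dist(z,x)\le2r(z)+r(x)$. So this hyperplane is at distance at least $t_0$ from the origin, and $y$ lies on its far side.
\end{proof}

In particular $u_j$ attains its maximum in the fixed ball $\{r\le t_0\}$.

\begin{lem}\label{bounded}
The sequence $\|u_j\|_\infty$ is bounded.
\end{lem}

\begin{proof}
Suppose that $\|u_j\|_\infty\to\infty$ along a subsequence. If $p$ is subcritical, rescaling at a maximum point produces a bounded positive solution of $-\De w=w^p$ in the Euclidean space. This contradicts \cite{GiS} (or Liouville's theorem if $N=2$).

Let $p$ be critical. We use moving spheres with an auxiliary function, in the manner of \cite{LZ}. In the rest of this proof $\De$ is the Euclidean Laplacian. In the disc model centred at a maximum point of $u_j$, the function $v=(2/(1-|y|^2))^{(N-2)/2}u_j$ solves
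\[
-\De v=m(|y|)v+v^p\ \text{ for }|y|\le\tfrac12,\qquad m(t)=\frac{4\la-N(N-2)}{(1-t^2)^2}.
\]
By \eqref{conditions}, $m$ is positive and increasing. Put $\ep=v(0)^{-2/(N-2)}$, $T=1/(4\ep)$ and $w(y)=v(\ep y)/v(0)$, and write $t=|y|$. Then $\ep\to0$ and
\[
-\De w=\ep^2m(\ep t)w+w^p,\quad 0<w\le C\ \text{ for }t\le2T,\qquad w(0)=1,\quad\nabla w(0)=0 .
\]
By \cite{CGS}, $w$ converges locally uniformly to $\bar w=(1+t^2/\ell_0^2)^{-(N-2)/2}$, where $\ell_0^2=N(N-2)$.

For $0<\ell\le2\ell_0$ and $\ell\le t\le T$ put
\[
w_\ell(y)=(\ell/t)^{N-2}w(\ell^2y/t^2),\quad m_\ell=(\ell/t)^4m(\ep\ell^2/t),\quad b=pw_\ell^{p-1}+\ep^2m_\ell .
\]
Then $0\le b\le C_1(\ell/t)^4$, with $C_1$ independent of $j$ and $\ell$. Fix $\ell_1\in(0,\ell_0)$ with $C_1\ell_1^2<(N-2)^2/4$, and let $\ell\in[\ell_1,2\ell_0]$ from now on. Since $w$ is positive and superharmonic for $t\le2T$, we have $w\ge c\,t^{2-N}$ for $\ell_1\le t\le T$. The convexity of $w\mapsto w^p$ gives
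\[
(-\De-b)(w-w_\ell)\ge\ep^2\big(m(\ep t)-m_\ell\big)w\ge c\,\ep^2\,t^{2-N}(1-\ell/t).
\]
Define
\[
g_\ell=\frac{\Lambda\,\ep^{N-2}}{\log T}\Big(\log\frac t\ell+1-\Big(\frac\ell t\Big)^{N-1}\Big),
\]
where $\Lambda$ is fixed so large that $g_\ell>w_\ell$ on $t=T$ for all large $j$. The Laplacian of the bracket is $t^{-2}\big(N-2-(N-1)(\ell/t)^{N-1}\big)$. As $N\ge4$ and $\ep t\le1$,
\[
(\De+b)g_\ell\le\frac{C\ep^{N-2}}{\log T}\,t^{-2}(1-\ell/t)\le\frac{C}{\log T}\,\ep^2\,t^{2-N}(1-\ell/t).
\]
So for large $j$ and all $\ell\in[\ell_1,2\ell_0]$, the function $Z_\ell=w-w_\ell+g_\ell$ satisfies $(-\De-b)Z_\ell\ge0$ in $\{\ell<t<T\}$. It vanishes on $t=\ell$ and is positive on $t=T$.

By Hardy's inequality and the choice of $\ell_1$, we have $Z_{\ell_1}\ge0$. The set of $\ell$ for which $Z_\ell\ge0$ is closed. It is also open in $[\ell_1,2\ell_0]$, by the strong maximum principle and Hopf's lemma. Hence $Z_{2\ell_0}\ge0$. In the limit, $\bar w\ge\bar w_{2\ell_0}$ for $t\ge2\ell_0$. Multiplying by $t^{N-2}$ and letting $t\to\infty$ gives $\ell_0^{N-2}\ge(2\ell_0)^{N-2}$, which is false.
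\end{proof}

\noindent
{\bf Proof of Theorem \ref{compact}.}

\medskip\noindent
{\bf Step 1.} \emph{Uniform smallness at infinity.}

By Lemma \ref{bounded}, a subsequence converges in $C^2_{\rm loc}$ to a bounded solution $u\ge0$ in $\hn$. The Poincar\'e inequality $\int|\nabla u_j|^2\ge\rho^2\int u_j^2$ gives $\|u_j\|_\infty^{p-1}\ge\nu^2$. So $u\not\equiv0$, and hence $u>0$. By Lemma \ref{planes}, $u(x)\ge\limsup_{r\to\infty}u$ for every $x$. Therefore $u$ has a limit $l$ at infinity, and the equation forces $\la l+l^p=0$.

We claim that for every $\ep>0$ there is $L$ such that $u_j\le\ep$ in $\{r\ge L\}$ for all large $j$. If $\la\ge0$, then $l=0$ and the claim follows from Lemma \ref{planes}.

If $\la<0$, let $\psi$ be the positive even solution of $\psi''+\la\psi+\psi^p=0$ on $\mathbb R$ which vanishes at infinity. Then $\psi(0)^{p-1}=\frac{p+1}2|\la|>l^{p-1}$. By Lemma \ref{planes} there is $L_0>0$ such that $u_j<\psi(0)$ in $\{r\ge L_0\}$ for large $j$. For fixed $j$, the inequality $u_j<\psi(r-s)$ holds in $\{r\ge s\}$ when $s$ is large. Decrease $s$. If the inequality first failed at some $s\ge L_0$, then $\psi(r-s)$ would touch $u_j$ from above at a point of $\Om_j\cap\{r>s\}$. This is impossible, because there
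\[
\De[\psi(r-s)]+\la\psi+\psi^p=(N-1)\coth r\;\psi'(r-s)<0 .
\]
So $u_j\le\psi(r-L_0)$ in $\{r\ge L_0\}$, which proves the claim.

\medskip\noindent
{\bf Step 2.} \emph{Decay of $u_j$.}

Choose $L$ such that $u_j^{p-1}\le\nu^2$ in $\{r\ge L\}$. By \eqref{power}, $x_0^{-\rho}$ is a supersolution of $-\De-\la-u_j^{p-1}$ there. So $u_j\le Cx_0^{-\rho}$. Lemma \ref{barrier}(ii), with $W=u_j^{p-1}$, improves this to $u_j\le Cx_0^{-\ga}$. By the equation, $u_j$ is then bounded in $H^1(\hn)$, and Theorem A gives $u=U_a$. Together with Lemma \ref{planes}, this proves (i).

\medskip\noindent
{\bf Step 3.} \emph{Derivatives along Killing fields.}

Within a bounded distance of $\partial\Om_j$, the function $x_0$ is comparable to $R_j$, so $u_j+|\De u_j|\le CR_j^{-\ga}$ in that part of $\Om_j$. By convexity, each boundary point has an exterior ball of radius one. The usual barrier gives
\begin{equation}\label{boundary}
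u_j(x)\le CR_j^{-\ga}\dist(x,\partial\Om_j)\qquad\text{if }\dist(x,\partial\Om_j)\le1 .
\end{equation}

Let $\tau_t$ be the flow of $V_i$, with $|t|$ small. Its Euclidean speed is $x_0$, and $x_0\circ\tau_t$ is comparable to $x_0$. For $x\in\partial\Om_j$, the Lipschitz bound on $\phi_j$ gives $\phi_j(\tau_tx)=R_j(1+O(t))$. So $\tau_tx$ is carried to $\partial\Om_j$ by a dilation with factor $1+O(t)$. Since $dr=d|x|/x_0$, we get $\dist(\tau_tx,\partial\Om_j)\le C|t|$.

Put $\delta_tf=(f\circ\tau_t-f)/t$ and $D=\Om_j\cap\tau_{-t}\Om_j$. By \eqref{boundary}, $|\delta_tu_j|\le Cx_0^{-\ga}$ on $\partial D$. On any fixed ball, $\delta_tu_j$ is bounded uniformly in $j$ and $t$. In $D$ it solves a linear equation as in Lemma \ref{barrier}(ii), with $0\le W\le Cx_0^{-(p-1)\ga}$. Hence $|\delta_tu_j|\le Cx_0^{-\ga}$ in $D$. Letting $t\to0$ completes the proof of (ii).

Integrating (ii) along the flow gives $|\delta_t(u_j^p)|\le Cx_0^{-p\ga}$ in $\hn$. By Lemma \ref{barrier}(i), the function
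\[
\delta_tH_j(u_j^p)=G\big(\delta_t(u_j^p)\big)-\delta_tu_j
\]
is bounded on $\partial D$ by $Cx_0^{-\ga}$, and hence by $CR_j^{-q}\,\cP1$. It is annihilated by $\De+\la$ in $D$, so the last bound holds throughout $D$. Letting $t\to0$ proves (iii). \qed

\end{document}
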